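\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\begin{center}
{\bf\large HAMILTON DECOMPOSITIONS OF VERTEX-TRANSITIVE\\ GRAPHS OF ORDER TWICE A PRIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1980 Alspach proved that a connected vertex-transitive graph of order $2p$ has a Hamilton decomposition if $p\equiv 3\pmod 4$ is a prime. The remaining case $p\equiv 1\pmod 4$, in which non-Cayley graphs occur, is settled here for all sufficiently large $p$. Thus only finitely many connected vertex-transitive graphs of order twice a prime fail to have a Hamilton decomposition. The proof combines a parity argument in the quotient by a reflection with a packing lemma for subsets of $\ZZ_p$ and an estimate for character sums.
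\end{abstract}

\begin{quotation}
\noindent{\em Keywords: vertex-transitive graph, Hamilton decomposition, metacirculant, switching, finite field.}\\
Math. Subj. Class.: 05C25, 05C45, 05C70.
\end{quotation}

\section{Introduction}
\label{sec:intro}

A {\em Hamilton decomposition} of a regular graph of valency $d$ is a set of $\lfloor d/2\rfloor$ pairwise edge-disjoint Hamilton cycles. Alspach showed that the Petersen graph is the only connected vertex-transitive graph of order $2p$, $p$ a prime, with no Hamilton cycle \cite{A79}, and that for $p\equiv 3\pmod 4$ all such graphs have a Hamilton decomposition \cite{A80}. This left the following question open.

\begin{problem}
\label{prob}
Does every connected vertex-transitive graph of order twice a prime, apart from the Petersen graph, have a Hamilton decomposition?
\end{problem}

Hamilton decompositions are known to exist in connected vertex-transitive graphs of orders $p$ and $p^2$ \cite{ABK14}, and in connected tetravalent Cayley graphs of abelian groups \cite{BFM89}. Cayley graphs of dihedral groups of order $2p$ are considered in \cite{Z18}. Wagon conjectured that there are just a few connected vertex-transitive graphs without a Hamilton decomposition. Bryant and Dean \cite{BD15} disproved this by constructing infinitely many. They also confirmed Wagon's computation for orders up to $31$, which answers Problem~\ref{prob} for $p\le 13$.

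The two residue classes of $p$ behave quite differently. A vertex-transitive graph of order $2p$ consists of two circulants of order $p$ and some perfect matchings between them. If $p\equiv 3\pmod 4$ then the circulants have the same connection set, so their Hamilton cycles can be joined in pairs along $4$-cycles. If $p\equiv 1\pmod 4$ then the connection sets may be disjoint and no such $4$-cycle need exist. The Petersen graph is the smallest example. The purpose of this paper is to deal with these graphs, in every valency.

\begin{theorem}
\label{the:main}
There is a constant $p_0$ such that, for every prime $p\ge p_0$, every connected vertex-transitive graph of order $2p$ has a Hamilton decomposition.
\end{theorem}

Wagon's conjecture is therefore true for these orders in the sense that the exceptions are finite in number. We do not compute $p_0$, and Problem~\ref{prob} remains open for finitely many primes $p\equiv 1\pmod 4$. For $p\equiv 5\pmod 8$ it suffices that $p>2644$ (see Remark~\ref{rem:explicit}).

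In place of the missing $4$-cycles we use closed trails of length $8$, called rectangles. Three difficulties arise. First, a rectangle turns two cycles into two other cycles, not into one. Second, the edges it uses between the circulants may have to be taken from another Hamilton cycle, which must survive a linear number of such changes. We obtain this from a parity argument applied to two congruent Hamilton cycles at once. Third, if the circulants are joined by a single matching then the rectangles may need all but one of its edges. In that case we create room by means of additive relations between the two connection sets.

Section~\ref{sec:pre} contains notation and known results, and Section~\ref{sec:fields} contains three lemmas on prime fields. The proof is outlined in Section~\ref{sec:strategy}, the three difficulties are resolved in Sections~\ref{sec:rect}, \ref{sec:many} and~\ref{sec:one}, and the pieces are assembled in Section~\ref{sec:proof}.

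\section{Notation and known results}
\label{sec:pre}

\subsection{Bicirculants}

Throughout, $p$ is a large prime. For $x\in\ZZ_p$ let $\nm{x}$ be the least absolute value of an integer representing $x$. A nonzero $x$ is {\em positive} if it has a representative in $(0,p/2)$, and {\em negative} otherwise.

Let $R=-R$ and $R'=-R'$ be subsets of $\ZZ_p^*$, and let $T\subseteq\ZZ_p$. The graph $B(R,R',T)$ has {\em outer} vertices $u_x$ and {\em inner} vertices $v_x$, $x\in\ZZ_p$, which form its two {\em sides}. Its edges are
$$
u_xu_{x+s}\ (s\in R),\qquad v_xv_{x+s}\ (s\in R'),\qquad u_xv_{x+t}\ (t\in T).
$$
They are called outer edges, inner edges and {\em spokes of type $t$}, respectively. The elements of $R$ and $R'$ are the outer and inner {\em generators}, where $s$ and $-s$ are regarded as the same generator. The edges given by a generator $s$ form the {\em $s$-cycle} on its side. For distinct $t,t'\in T$, the spokes of these two types form a Hamilton cycle $Z(t,t')$. We call it a {\em spoke cycle} with {\em step} $\pm(t-t')$.

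\subsection{Switching}

Let $F$ be a $2$-regular subgraph, and let $W$ be a closed trail whose edges lie alternately in and outside $F$. {\em Switching} $F$ along $W$ means taking the symmetric difference of their edge sets. Suppose that $W$ has length $4$, so that edges $xx'$, $yy'$ are replaced by $xy$, $x'y'$. If the old edges lie on different cycles, these cycles are merged. If they lie on one cycle which runs from $x$ to $x'$ and from $y$ to $y'$, the result is one cycle on the same vertices. The switch is then called a {\em reversal}.

A {\em square} is a $4$-cycle on one side with subscripts $x$, $x+s$, $x+s+w$, $x+w$, where $s$ and $w$ are distinct generators. For $g\in R\cap R'$, a {\em $g$-link} is a $4$-cycle $u_xu_{x+g}v_{x+g+t}v_{x+t}$ with $t\in T$. Switching the union of the two $g$-cycles along a $g$-link gives a Hamilton cycle.

\begin{lemma}
\label{lem:borrow}
\begin{enumerate}[(i)]
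\item Let $s$ and $w$ be distinct generators on one side, and let $e,e'$ be distinct edges of the $s$-cycle. The union of the $s$-cycle and the $w$-cycle splits into two $p$-cycles, one through $e$ and the other through $e'$.
\item Let two edge-disjoint $g$-links be given, and let $w\in R$ and $w'\in R'$ differ from $\pm g$. Take the two $g$-cycles, the outer $w$-cycle and the inner $w'$-cycle, and replace the outer and inner edges of the links by their spokes. The resulting graph splits into two Hamilton cycles.
\end{enumerate}
\end{lemma}

\begin{proof}
One of the two squares through $e$ avoids $e'$, and switching along it is a reversal of both cycles. This proves (i). For (ii), apply (i) on each side.
\end{proof}

\subsection{Results from the literature}

The first result says that vertex-transitive graphs of order $2p$ are metacirculants in the sense of \cite{AP82}. It follows from \cite{M81} and the classification of primitive groups of degree $2p$ in \cite{LS85}.

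\begin{proposition}
\label{pro:structure}
Every vertex-transitive graph of order $2p$ is isomorphic to a graph $B(R,\alpha R,T)$, where $\alpha\in\ZZ_p^*$, $\alpha^2R=R$ and $\alpha T=-T$.
\end{proposition}

\begin{proposition}[\cite{A83}]
\label{pro:GP}
The generalized Petersen graph $B(\{\pm1\},\{\pm k\},\{0\})$ has a Hamilton cycle if $k\notin\{\pm2,\pm2^{-1}\}$.
\end{proposition}

\begin{proposition}[\cite{PM09}]
\label{pro:couples}
Given $m\le (p-1)/2$ elements $d_1,\dots,d_m$ of $\ZZ_p^*$, not necessarily distinct, there are pairwise disjoint sets $\{x_j,x_j+d_j\}\subseteq\ZZ_p$.
\end{proposition}

\begin{proposition}[\cite{K96}]
\label{pro:kahn}
Suppose that a hypergraph has edges of bounded size, that each vertex lies in at most $D$ edges, and that each two vertices lie in $o(D)$ common edges. Then, as $D\to\infty$, its edges can be partitioned into $(1+o(1))D$ matchings.
\end{proposition}

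The last result is Weil's bound combined with the usual completion of sums (see \cite[Chapters 11 and 12]{IK04}).

\begin{proposition}
\label{pro:weil}
Let $\chi_1,\chi_2$ be multiplicative characters modulo $p$, not both trivial, and let $\Lambda$ be an interval in $\ZZ_p$. Then $\sum_{\lambda\in\Lambda}\chi_1(\lambda)\chi_2(1+2\lambda)=O(\sqrt p\log p)$.
\end{proposition}

\section{Multipliers, packings and additive triples in prime fields}
\label{sec:fields}

\begin{lemma}
\label{lem:gamma}
Let $p$ be large and let $2^e$ divide $p-1$, where $e\ge2$. Some $\gamma\in\ZZ_p^*$ of order $2^e$ satisfies
\begin{equation}
\label{eq:gamma}
\nm{j\gamma}>50\quad\text{and}\quad\nm{j\gamma^{-1}}>50\qquad(1\le j\le12),
\end{equation}
\begin{equation}
\label{eq:kappa}
\Big(\frac{1+\gamma}{1-\gamma}\Big)^j\ne\pm1\qquad(j=1,3,\dots,11).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the product of the polynomials $jx-m$ and $j-mx$, for $1\le j\le12$ and $|m|\le50$, and $(1+x)^{2j}-(1-x)^{2j}$, for odd $j\le11$. We need $f(\gamma)\ne0$. For large $p$ the reduction of $f$ is nonzero, so $\gamma$ exists if $2^{e-1}>\deg f$. Every complex root of $f$ is rational or purely imaginary, and $\pm\sqrt{-1}$ are not roots. For each of the finitely many other values of $e$, the resultant of $f$ and $x^{2^{e-1}}+1$ is therefore a nonzero integer. It is not divisible by a large prime $p$.
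\end{proof}

\begin{lemma}
\label{lem:pack}
Let $K$ be fixed and let $p$ be large. Let $X_1,\dots,X_m\subseteq\ZZ_p$ be nonempty sets of size at most $4$ with $\sum_j|X_j|\le0.996p$. Suppose that each nonzero element lies in at most $K$ of the difference sets $X_j-X_j$. Then $X_1,\dots,X_m$ have pairwise disjoint translates.
\end{lemma}

\begin{proof}
Put $D=\lceil0.996p\rceil$ and $\eta=1/2000$, and place each element of $\ZZ_p$ in a set $W$ independently with probability $\eta$. By Azuma's inequality there is an outcome in which each $X_j$ has at least $\eta^4p/2$ translates inside $W$ and at least $D$ translates disjoint from $W$. Retain exactly $D$ translates $X_j+x$ of the second kind. Introduce a new vertex $z_j$ for each $j$, and form the hypergraph with edges $\{z_j\}\cup(X_j+x)$.

All degrees are at most $D$ and all codegrees are bounded. By Proposition~\ref{pro:kahn} there is a matching with $m-o(p)$ edges. The other $o(p)$ sets can be placed in $W$ one at a time, since a set already placed meets at most $16$ translates of any other set.
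\end{proof}

\begin{lemma}
\label{lem:triples}
Let $p$ be large. Let $\gamma\in\ZZ_p^*$ and $S\subseteq\ZZ_p^*$ satisfy $\gamma^2S=S$, $S\cap\gamma S=\emptyset$ and $2|S|\ge0.995p$. Then there are at least $p^2/20$ pairs $(s,w)\in S\times S$ such that $s/w$ is negative and $w+2s\in\gamma S$.
\end{lemma}

\begin{proof}
Let $f$ equal $1$ on $S$, $-1$ on $\gamma S$ and $0$ elsewhere, so that $f(\gamma x)=-f(x)$. Let $\Lambda$ be the interval of negative elements, and put
$$
N=\sum_{\lambda\in\Lambda}\ \sum_{w\ne0}\big(1+f(w)\big)\big(1+f(\lambda w)\big)\big(1-f((1+2\lambda)w)\big).
$$
On expanding the product, the terms with one or three factors $f$ sum to zero, as the substitution $w\mapsto\gamma w$ shows. Write $f=\sum_\chi c_\chi\chi$ on $\ZZ_p^*$. The trivial character does not occur, $\sum_\chi|c_\chi|^2\le1$, and
$$
\sum_{w\ne0}f(w)f(gw)=(p-1)\sum_\chi|c_\chi|^2\chi(g).
$$
The terms with two factors correspond to $g=\lambda$, $1+2\lambda$ and $(1+2\lambda)/\lambda$. By Proposition~\ref{pro:weil} they contribute $O(p^{3/2}\log p)$. Hence $N=p^2/2+o(p^2)$.

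A summand in which none of the three values of $f$ vanishes equals $8$ if $(\lambda w,w)$ is a required pair, and $0$ otherwise. There are at most $3\cdot0.005p\cdot p/2$ other summands, each at most $4$. So there are at least $(0.47-o(1))p^2/8$ required pairs.
\end{proof}

\section{Vertex-transitive graphs of order $2p$: outline of the proof}
\label{sec:strategy}

From now on $X=B(R,R',T)$, with $R'=\alpha R$, is a connected graph as in Proposition~\ref{pro:structure}. Thus $T\ne\emptyset$. Replacing $\alpha$ by an odd power, we may assume that its order is a power of $2$. Put
$$
S=R\setminus R',\qquad |S|=2n,\qquad |R\cap R'|=2c.
$$
The $c$ generators in $R\cap R'$ are called {\em common}. We have to find $n+c+\lfloor|T|/2\rfloor$ edge-disjoint Hamilton cycles.

Suppose that $n\ge1$. Then $\alpha$ has order at least $4$, so $\langle-\alpha\rangle=\langle\alpha\rangle$ and $T\setminus\{0\}$ is a union of cosets of $\langle\alpha\rangle$. We fix a generator $\gamma$ of $\langle\alpha\rangle$ as in Lemma~\ref{lem:gamma}. It is an odd power of $\alpha$, so $\gamma S=R'\setminus R$ and $\gamma^2S=S$. In particular, $n=1$ implies $\gamma^2=-1$.

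Each common generator will yield a Hamilton cycle by means of a link. This is all that is needed when $n=0$, a case which contains Alspach's theorem \cite{A80} and for which we claim no novelty. Each $s\in S$ is paired with the inner generator $\gamma s$, and the two cycles are joined by a rectangle. Section~\ref{sec:rect} turns the resulting $2$-factors into Hamilton cycles. What remains is to find spokes for all the links and rectangles. If $|T|\ge2$ they are taken from spoke cycles, which receive outer and inner edges in exchange and must remain Hamilton cycles (Section~\ref{sec:many}). If $|T|=1$ they only have to be distinct (Section~\ref{sec:one}).

\section{Rectangles}
\label{sec:rect}

Let $s\in R$ and $s'\in R'$. A {\em rectangle} for $(s,s')$ is a closed trail of the form
\begin{equation}
\label{eq:rect}
u_x\,u_{x+s}\,v_{y'}\,v_{y'+s'}\,u_{x'+s}\,u_{x'}\,v_{y+s'}\,v_y\,u_x .
\end{equation}
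Its outer and inner {\em offsets} are the nonzero elements $x'-x$ and $y'-y$, defined up to sign. A side is {\em wide} for the rectangle if its offset $o$ and its generator $g$ on that side satisfy $\nm{o/g}\ge6$.

Switching the union of the outer $s$-cycle and the inner $s'$-cycle along (\ref{eq:rect}) gives a $2$-factor with two cycles:
$$
K_1=u_{x+s}\cdots u_{x'}\,v_{y+s'}\cdots v_{y'},\qquad
K_2=u_{x'+s}\cdots u_x\,v_y\cdots v_{y'+s'} .
$$
Here $K_1$ proceeds by steps $+s$ and $+s'$, while $K_2$ proceeds by steps $+s$ and $-s'$. Suppose that $K_1$ and $K_2$ are merged by a square on one side. The new cycle traverses their arcs on that side in opposite directions. Consequently:
\begin{equation}
\label{eq:coherent}
\text{on the other side, all its edges are traversed in the same direction.}
\end{equation}

Let $n\ge2$. For distinct generators $s,w$ we have $\nm{s/w}\,\nm{w/s}\ge p-1$, so one of the two factors is at least $6$. Since every tournament has a Hamilton path, the generators in $S$ can be numbered $s_1,\dots,s_n$ so that, with $s_{n+1}=s_1$,
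\begin{equation}
\label{eq:order}
\nm{s_{j+1}/s_j}\ge6\qquad(2\le j\le n).
\end{equation}
The same applies to any two or more of these generators, and so does the next lemma.

\begin{lemma}
\label{lem:merge}
Let $n\ge2$ and assume (\ref{eq:order}). Let $\Sigma_1,\dots,\Sigma_n$ be edge-disjoint rectangles for the pairs $(s_j,\gamma s_j)$, giving $2$-factors $F_1,\dots,F_n$. Suppose that
\begin{enumerate}[(i)]
\item every $\Sigma_j$ has a wide side, and both sides are wide for $\Sigma_n$;
\item if $\nm{s_2/s_1}\le5$, then on some wide side of $\Sigma_1$ its generator $g$ and the offsets $o_1,o_2$ of $\Sigma_1,\Sigma_2$ satisfy $\nm{(o_2\pm o_1)/g}\ge2$ for both signs.
\end{enumerate}
Then $F_1\cup\dots\cup F_n$ splits into $n$ Hamilton cycles.
\end{lemma}

\begin{proof}
Put $F_{n+1}=F_1$. For $j=1,\dots,n$ in turn, if $F_j$ is not yet a Hamilton cycle, we switch both $F_j$ and $F_{j+1}$ along a square which has one edge on each cycle of $F_j$ and two edges in $F_{j+1}$. The square is taken on a wide side of $\Sigma_j$. For $j=1$ this is the side in (ii), if (ii) applies. For $j=n$ it is the side not used for $j=1$.

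If $j<n$ then $F_{j+1}$ has not been changed before. The switch therefore either merges its two cycles or is a reversal of one of them. If $j=n$ then the switch is a reversal of the Hamilton cycle $F_1$, by (\ref{eq:coherent}). So it suffices to show that the squares exist.

Rescale and translate the subscripts on the chosen side so that the generator of $\Sigma_j$ is $1$ and its edges are $\{0,1\}$ and $\{\ell,\ell+1\}$, where $6\le\ell<p/2$. The generator of $\Sigma_{j+1}$ becomes $k=\nm{s_{j+1}/s_j}$. The square at $z$ has the edges $\{z,z+1\}$ and $\{z+k,z+k+1\}$. For exactly $2(\min\{k,\ell\}-1)$ values of $z$, these lie one in each of the two arcs left after deleting the edges of $\Sigma_j$.

If $k\ge6$ this gives at least ten squares. At most two edges of the two arcs have been lost in an earlier switch, and only two edges of the $k$-cycle are missing from $F_{j+1}$. Each of these four edges lies in two squares, so a suitable square remains.

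If $k\le5$ then $j=1$, and no switch has yet been made. The squares at $-1$ and $\ell-1$ both meet the two arcs. Their edges of the form $\{z,z+k\}$ have $z\in\{-1,0\}$ and $z\in\{\ell-1,\ell\}$, respectively. If both squares contained an edge of $\Sigma_2$, then $\pm o_2\in\{\ell-1,\ell,\ell+1\}$, contrary to (ii).
\end{proof}

\section{Graphs with $|T|\ge2$}
\label{sec:many}

\subsection{A parity lemma}

Mark $2m$ distinct points on a circle and group them into $m$ pairs. Cutting the circle at the two points of a pair gives four loose ends, which can be rejoined in three ways. Label the original way $0$, and label the other two $1$ and $2$ arbitrarily. For $\mathbf x\in\{0,1,2\}^m$ let $h(\mathbf x)=1$ if rejoining according to $\mathbf x$ gives a single closed curve, and let $h(\mathbf x)=0$ otherwise. For a set $J$ of indices, with complement $\overline J$, let $\mathbf 1_J$ be its characteristic vector.

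\begin{lemma}
\label{lem:parity}
There is a set $J$ with $h(\mathbf 1_J)=h(2\cdot\mathbf 1_{\overline J})=1$.
\end{lemma}

\begin{proof}
Fix all coordinates of $\mathbf x$ but one, and leave that pair cut. We obtain two arcs and possibly some closed curves. If there is a closed curve then all three values of $h$ are $0$. Otherwise exactly two of them are $1$. (This is a classical observation on transitions in $4$-regular graphs, see \cite{K68}.) So the value at $2$ is congruent modulo $2$ to the sum of the values at $0$ and $1$. Applying this in each coordinate gives
$$
\sum_Jh(\mathbf 1_J)\,h(2\cdot\mathbf 1_{\overline J})\equiv\sum_{J\cap K=\emptyset}h(\mathbf 1_J)\,h(\mathbf 1_K)\pmod 2 .
$$
The terms $(J,K)$ and $(K,J)$ cancel, except for $J=K=\emptyset$, which contributes $1$.
\end{proof}

\subsection{Symmetric switches in a spoke cycle}

Let $Z$ be a spoke cycle with step $2\tau$. While working with $Z$, we translate the inner subscripts so that its types are $\pm\tau$. The map $\rho\colon u_x\mapsto u_{-x},\ v_x\mapsto v_{-x}$ is then a reflection of $Z$, and the quotient of $Z$ by $\rho$ is the path
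$$
\Pi=u_0\,v_\tau\,u_{2\tau}\,v_{3\tau}\cdots v_0 .
$$
For $a\ne0$, the two edges of $\Pi$ at the vertex $u_{\pm a}$ are the images of $u_av_{a+\tau}$ and $u_{-a}v_{-a+\tau}$.

Let $a,b\ne0$, $a\ne\pm b$ and $a+b+2\tau\ne0$. Let $\Sigma(a,b)$ consist of the edges
$$
u_av_{a+\tau},\qquad u_bv_{b+\tau},\qquad u_au_{-b},\qquad v_{a+\tau}v_{b+\tau}
$$
and their images under $\rho$. This is a rectangle for $(a+b,\,a-b)$, with outer offset $a-b$ and inner offset $a+b+2\tau$. Switching along it cuts two edges of $\Pi$, joins their outer ends, and joins their inner ends. If several edge-disjoint switches of this kind turn $\Pi$ into a single path, then they turn $Z$ into a $\rho$-invariant Hamilton cycle. Indeed, by lifting the path we connect every vertex to the fixed vertex $u_0$.

The interchange $u_x\leftrightarrow v_x$ preserves $Z$ and commutes with $\rho$. Let $\Sigma'(a,b)$ be the image of $\Sigma(a,b)$ under it. For $s\in S$ and $\e=\pm1$ put
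$$
a_s=\frac{(1+\gamma)s}2,\qquad b_s=\frac{(1-\gamma)s}2,\qquad
P_s^\e=\Sigma(\e a_s,\e b_s),\qquad Q_s^\e=\Sigma'(\e a_s,-\e b_s).
$$
Both $P_s^\e$ and $Q_s^\e$ are rectangles for $(s,\gamma s)$, provided their offsets are nonzero. These offsets are
\begin{equation}
\label{eq:offsets}
\begin{array}{c|cc}
&\text{outer}&\text{inner}\\ \hline
P_s^\e&\gamma s&s+2\e\tau\\
Q_s^\e&\gamma s+2\e\tau&s
\end{array}
\end{equation}
We call the classes $\pm a_s$ and $\pm b_s$ the {\em positions} of $s$.

\begin{lemma}
\label{lem:twins}
Let $Z$ and $Z'$ be edge-disjoint spoke cycles with the same step. Let $S_0$ be a set of generators from $S$ whose positions are distinct, except for some disjoint couples of generators, each couple sharing one position. Then there are a partition $S_0=J\cup\overline J$ and signs $\e_s$ for the coupled generators with the following property. For every choice of the other signs, provided all offsets are nonzero, we obtain Hamilton cycles by switching $Z$ along all $P_s^{\e_s}$, $s\in J$, and $Z'$ along all $Q_s^{\e_s}$, $s\in\overline J$.
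\end{lemma}

\begin{proof}
Interchange the two sides in the case of $Z'$. Both problems then take place on the same path $\Pi$, with the switches $\Sigma(\e a_s,\e b_s)$ in the first and $\Sigma(\e a_s,-\e b_s)$ in the second. Close $\Pi$ to a circle by an auxiliary edge.

At an unshared position $\pm a$, mark the vertex $u_{\pm a}$. At a shared position, assign one of its two edges to each generator of the couple and mark their midpoints. In each of the two problems there is a sign for which a coupled generator cuts its assigned edge, and we fix that sign. Every cut can now be slid to its marked point without passing another cut.

Changing $\e$ moves both cuts of a switch to the opposite sides of their outer ends, so the way of rejoining is unchanged. Passing from the first problem to the second moves just one of them. Hence the two problems use the two different nontrivial ways of rejoining, whatever the signs. Now apply Lemma~\ref{lem:parity}.
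\end{proof}

\begin{lemma}
\label{lem:links}
Let $H$ be a Hamilton cycle obtained from $Z$ by switching along some (possibly no) rectangles $P_s^\e$. Let $G$ be a set of common generators such that no $\pm g/2$, $g\in G$, is a position of one of these rectangles. Then there are edge-disjoint $g$-links, $g\in G$, with spokes in $H$, such that switching along all of them leaves $H$ a Hamilton cycle. The same holds with $Q$ in place of $P$.
\end{lemma}

\begin{proof}
Use the spokes $u_{g/2}v_{g/2+\tau}$ and $u_{-g/2}v_{-g/2+\tau}$. All spokes of $Z$ at $u_{\pm g/2}$ belong to $H$, and $\rho$ is a reflection of $H$. If $H$ runs from $u_{g/2}$ to $v_{g/2+\tau}$, it therefore runs from $v_{-g/2-\tau}$ to $u_{-g/2}$, and then on to $v_{-g/2+\tau}$. So each switch is a reversal. The pairs $\{u_{g/2},u_{-g/2}\}$ are mirror pairs on $H$, so no two of them cross. Each reversed arc thus contains both spokes or neither spoke of any other link, and the reversals can be made one after another. For $Q$, interchange the sides.
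\end{proof}

\subsection{The case $n\ge2$}

\begin{proposition}
\label{pro:many}
If $|T|\ge2$ and $n\ge2$, then $X$ has a Hamilton decomposition.
\end{proposition}

\begin{proof}
The set $T$ contains a coset of $\langle\gamma\rangle$, which splits into quadruples $\{\pm t,\pm t'\}$. Each quadruple gives {\em twin} spoke cycles $Z(t,t')$ and $Z(-t',-t)$ with the same step. Select one pair of twins if $\gamma^2=-1$, and two pairs otherwise. Group the other types into spoke cycles, which will not be changed, leaving at most one type over.

Number the generators in $S$ as in (\ref{eq:order}). Call $s_j$ {\em special} if $j\in\{2,n\}$, or if $s_j$ or $\gamma s_j$ is the step of a selected spoke cycle. At most six generators are special. For the others all offsets in (\ref{eq:offsets}) are nonzero.

Two generators share a position exactly when one is $\pm\kappa$ times the other, where $\kappa=(1+\gamma)/(1-\gamma)$. If $\gamma^2=-1$ then $\kappa=\gamma$, so this never happens within $S$, and we assign all of $S$ to the selected twins. Otherwise this relation defines a union of paths and cycles on the generators in $S$. By (\ref{eq:kappa}), an odd cycle has length at least $13$, so it has an edge with no special end. Assign the generators to the two pairs of twins so that neighbours are separated, except for one such edge in each odd cycle. The ends of these edges are the couples.

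Apply Lemma~\ref{lem:twins} to each pair of twins. This determines a rectangle $\Sigma_j$ for each $s_j$, up to the signs of the uncoupled generators. It remains to choose the signs of the special generators so that Lemma~\ref{lem:merge} applies.

Let $\beta$ stand for $\gamma$ on the outer side and for $\gamma^{-1}$ on the inner side. By (\ref{eq:offsets}), the ratio of offset to generator for $\Sigma_j$ is $\beta$ on one side, which we call {\em regular}. On the other side it is $\beta+\e\theta_j$, with $\theta_j$ independent of $\e$. The regular side is wide by (\ref{eq:gamma}). Since $\nm{2\beta}>10$, one of the two signs makes the other side wide as well. We choose such a sign for each special generator. All offsets are now nonzero, and condition (i) of Lemma~\ref{lem:merge} holds.

For condition (ii), let $s_2=ks_1$ with $2\le|k|\le5$, and consider the regular side of $\Sigma_1$. If it is regular for $\Sigma_2$ too, then (ii) follows from $\nm{(k\pm1)\beta}>50$. Otherwise we choose the sign for $s_2$ more carefully, so that
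$$
\nm{k(\beta+\e\theta_2)+\delta\beta}>25\qquad\text{for }\delta=0,\pm1 .
$$
If both signs failed, adding the two offending expressions would give $\nm{j\beta}\le50$ with $2\le|j|\le12$, contrary to (\ref{eq:gamma}). This choice gives (ii) and again makes the side wide for $\Sigma_2$.

Lemma~\ref{lem:merge} now gives $n$ Hamilton cycles. A class $\pm g/2$ is a position of at most one generator when there are two selected spoke cycles, and of at most two when there are four. So each common generator $g$ can be assigned to a selected spoke cycle in which that position is unused. By Lemma~\ref{lem:links} we obtain $c$ more Hamilton cycles, while all $\lfloor|T|/2\rfloor$ spoke cycles remain Hamilton cycles.
\end{proof}

\subsection{The case $n\le1$}

\begin{proposition}
\label{pro:few}
If $|T|\ge2$, $n\le1$ and $(n,c)\ne(1,0)$, then $X$ has a Hamilton decomposition.
\end{proposition}

\begin{proof}
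Group the types into spoke cycles, and use Lemma~\ref{lem:links} to take links for all common generators from one of them. This suffices if $n=0$. If $S=\{\pm s\}$ then $|T|\ge4$. Fix a common generator $g$, and take a second $g$-link, edge-disjoint from the first, from another spoke cycle. The switch is a reversal of that cycle. Now apply Lemma~\ref{lem:borrow}(ii) with $w=s$ and $w'=\gamma s$.
\end{proof}

When $(n,c)=(1,0)$ there are no squares, and we use two rectangles instead.

\begin{proposition}
\label{pro:single}
If $|T|\ge2$ and $(n,c)=(1,0)$, then $X$ has a Hamilton decomposition.
\end{proposition}

\begin{proof}
We may assume that $R=\{\pm1\}$ and $R'=\{\pm i\}$, where $i=\gamma$ and $i^2=-1$. Let $T_0=\{\pm t_0,\pm it_0\}\subseteq T$. For $t,t'\in T_0$ let $W(y;t,t')$ be the rectangle (\ref{eq:rect}) for $(1,i)$ with
$$
x=y-t,\qquad x'=y+i-t',\qquad y'=y+1 .
$$
It has two spokes of type $t$ and two of type $t'$. We shall split $T_0$ into two spoke cycles and take one such rectangle from each. The other spoke cycles are not changed.

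\medskip\noindent{\sc Step 1: the spoke cycles.}
Switching along $W(y;t,t)$ leaves a spoke cycle containing the type $t$ connected. Indeed, the four spokes are all traversed in the same direction, and their places on the cycle have the form $z\pm a$, $z\pm b$, with opposite corners of the rectangle symmetric about $z$. So the pairing of opposite corners is non-crossing. Of the two pairings given by the outer and the inner edges, exactly one is therefore crossing. The arcs of the cycle join each inner end to the next outer end, and this rotation preserves crossing. The two pairings thus differ after the rotation, and their union is a single cycle.

If $t\ne t'$ then $W(y;t,t')$ is a translate of a rectangle $Q_1^\e$ in $Z(t,t')$. Put $\Delta=t-t'$, and call $\Delta$ {\em good} if $(1+i)/(2\Delta)$ and $(i-1)/(2\Delta)$ are both positive or both negative. In that case the two cut edges have their outer ends on the same side along $\Pi$, so the switch is a reversal of $\Pi$ and gives a Hamilton cycle. Replacing $\Delta$ by $i\Delta$ interchanges the two quantities and changes the sign of one. So exactly one of $\Delta$ and $i\Delta$ is good. For $\Delta=i$ the two quantities are distinct with sum $1$, and hence have opposite signs. So $\pm i$ are not good, and the outer offset $i+\Delta$ is nonzero for good $\Delta$.

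\medskip\noindent{\sc Step 2: the outer and inner cycles.}
Let $h=\nm i$. Switch the union of the outer and inner cycles along $W_1=W(0;t_1,t_1')$ and $W_2=W(y;t_2,t_2')$, whose parameters we distinguish by subscripts. We claim that the result is a Hamilton cycle if
\begin{enumerate}[(a)]
\item $0<\nm{y/i}<h$, and
\item the four outer edges are distinct and occur in the cyclic order $x_1,x_2,x_2',x_1'$ or $x_2,x_1,x_1',x_2'$.
\end{enumerate}
Condition (a) says that the inner edges of the two rectangles alternate along the inner cycle. By symmetry assume the first order in (b), and let $K_1,K_2$ be the cycles produced by $W_1$. Both outer edges of $W_2$ lie on $K_1$, and its inner edges lie one on each cycle. Write $x,x'$ for $x_2,x_2'$. According as $v_yv_{y+i}$ lies on $K_1$ or on $K_2$, the second switch gives the single cycle
$$
u_{x+1}\cdots u_{x'}\ v_{y+i}\cdots u_x\ v_y\cdots u_{x'+1}\ v_{y'+i}\cdots v_{y'}
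$$
or
$$
u_{x+1}\cdots u_{x'}\ v_{y+i}\cdots v_y\ u_x\cdots v_{y'+i}\ u_{x'+1}\cdots v_{y'} .
$$
This proves the claim.

We have $x_1=x_2$ when $y=t_2-t_1$, and $x_1'=x_2'$ when $y=t_2'-t_1'$. If these two {\em endpoints} differ, then (b) holds for all $y$ in one of the two open arcs between them. Put $q=p/h$, and cut the circle $\mathbb R/p\ZZ$ at the non-integral points $kq$, $1\le k\le h-1$. This leaves the {\em central gap} $(-q,q)$ and other {\em gaps} of length $q$. Both integers next to a cut point satisfy (a). So (a) and (b) can be satisfied together whenever the endpoints are {\em separated}, that is, lie in different gaps and are not consecutive.

\medskip\noindent{\sc Step 3: the choice of types.}
Let $C$ be the good one of $(1\pm i)t_0$, and let $D=\pm iC$. Then $T_0=\{(\pm C\pm D)/2\}$. Exactly one of $C\pm D$ is good, and we choose the sign of $D$ so that $C+D$ is good.

Take $t_1,t_1'\in\{(-D\pm C)/2\}$ and $t_2,t_2'\in\{(D\pm C)/2\}$. By Step 1 all these choices are allowed, and they give any two of $D-C$, $D$, $D+C$ as endpoints. The choice $t_1=t_1'=(C-D)/2$, $t_2=-t_2'=(C+D)/2$ is allowed as well, and gives the endpoints $D$ and $-C$. We show that one of these pairs is separated.

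Let $\nm C\ge2$. We may assume that $D-C$, $D$, $D+C$ lie in one gap. Gaps are shorter than $p/2$, so these points form an ordinary arithmetic progression in it, with difference $\nm C$. Since $\nm C^2+\nm D^2$ is a positive multiple of $p$, we have
$$
(\nm C+\nm D)^2\ge p+4>p^2/(p-1)\ge q^2 .
$$
So the gap is not central. Hence $2\nm C<q<\nm D$, and $D$ and $-C$ are separated.

Let $\nm C=1$, so that $\nm D=h$. If $h>q$ then $D$ and $-C$ are separated. Otherwise $p=h^2+1$ and $q=h+1/h$, so $D-C$ and $D+C$ are separated.
\end{proof}

\section{Graphs with $|T|=1$}
\label{sec:one}

In this section we may assume that $T=\{0\}$, and we identify the spoke $u_xv_x$ with $x$. We need $n+c$ edge-disjoint Hamilton cycles. A $g$-link uses a translate of $\{0,g\}$. For $s\in S$, each translate of $\{0,s,\gamma s,s+\gamma s\}$ supports a rectangle for $(s,\gamma s)$ with offsets $\gamma s$ and $s$, which we call {\em plain}. By (\ref{eq:gamma}), any two or more plain rectangles with distinct generators and disjoint sets of spokes satisfy the conditions of Lemma~\ref{lem:merge}.

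One link or rectangle per generator takes $4n+2c$ spokes, and this number may equal $p-1$. The next lemma serves two Hamilton cycles with only four spokes.

\begin{lemma}
\label{lem:cheap}
Let $s,w\in R$, where $s/w$ is negative and $\nm{w/s}\ge4$. Let $z=w+2s$ and $w'$ be distinct inner generators. The cycles of these four generators, together with the spokes in any translate of $\{0,s,z,s+z\}$, contain two edge-disjoint Hamilton cycles. The same holds with the sides interchanged.
\end{lemma}

\begin{proof}
It suffices to treat the set $\{0,s,z,s+z\}$ itself. Put $A_k=u_{ks}$ and $B_k=u_{w+ks}$. Along the $s$-cycle, the vertices $A_0,A_1,A_2,A_3,B_1,B_2,B_3$ are distinct and occur in this order. Hence
$$
B_2\,A_2\,A_1\,B_1\cdots A_3\,B_3\cdots A_0
$$
is a path through all outer vertices, where the first dots denote steps $-s$ and the second denote steps $+s$. Its ends are $u_z$ and $u_0$.

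Since $s/w$ is negative, the edges $A_3B_3$, $A_2B_2$, $A_1B_1$ occur in this cyclic order along the $w$-cycle. Hence
$$
B_3\cdots A_2\,A_3\cdots B_1\,B_2\cdots A_1 ,
$$
with the dots denoting steps $+w$, $-w$ and $+w$, is also a path through all outer vertices. Its ends are $u_{s+z}$ and $u_s$, and it has no edge in common with the first path.

By Lemma~\ref{lem:borrow}(i), the inner $z$-cycle and $w'$-cycle split into a $p$-cycle through $v_0v_z$ and a $p$-cycle through $v_sv_{s+z}$. Delete these two edges and add the four spokes.
\end{proof}

\begin{proposition}
\label{pro:one}
If $|T|=1$, then $X$ has a Hamilton decomposition.
\end{proposition}

\begin{proof}
If $(n,c)=(1,0)$ then $X\cong B(\{\pm1\},\{\pm\gamma\},\{0\})$, and Proposition~\ref{pro:GP} applies. For the other values we distinguish three cases.

\medskip\noindent{\sc Case 1: $n\le c$.}
Assign to each $s\in S$ its own common generator. Take two links for each of these $n$ common generators, and one link for each of the others. Since $n+c\le(p-1)/2$, the links can be made disjoint by Proposition~\ref{pro:couples}. Now apply Lemma~\ref{lem:borrow}(ii) with $w=s$ and $w'=\gamma s$.

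\medskip\noindent{\sc Case 2: $c<n$ and $4n\le0.995p$.}
Treat $c'=\max\{c-1,0\}$ generators in $S$, and all common generators, as in Case 1. Take plain rectangles for the other $n-c'\ge2$ generators in $S$. The number of spokes needed is
$$
2(c+c')+4(n-c')\le4n+2\le0.996p .
$$
The nonzero differences in a plain rectangle are $\pm s$, $\pm\gamma s$ and $\pm(1\pm\gamma)s$, so each difference occurs in boundedly many of our sets. By Lemma~\ref{lem:pack} the sets can be made disjoint. Lemmas~\ref{lem:borrow} and~\ref{lem:merge} then give the Hamilton cycles.

\medskip\noindent{\sc Case 3: $4n>0.995p$.}
Consider the pairs $(s,w)$ given by Lemma~\ref{lem:triples}, and write $z=w+2s\in\gamma S$. Discard those for which $\nm{w/s}\le3$, and those for which $\gamma z$ or $\gamma^{-1}z$ lies in $\{\pm s,\pm w\}$. These conditions leave boundedly many possibilities for $s/w$, so only $O(p)$ pairs are discarded.

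For a remaining pair, let $O$ be a set of four generators in $S$ containing $s$, $w$, $\gamma z$ and $\gamma^{-1}z$. If the last two are the same generator, we add an arbitrary fourth one. Then $\gamma O$ contains the distinct generators $\gamma s$, $\gamma w$ and $z$. Apply Lemma~\ref{lem:cheap} to the outer generators $s,w$, with $z$ and the fourth member of $\gamma O$ inside. Apply it again to the inner generators $\gamma s,\gamma w$, with $\gamma z$ and the fourth member of $O$ outside. In this way the generators in $O$ and $\gamma O$ give four Hamilton cycles. They use eight spokes instead of sixteen, namely a translate of $Y=\{0,s,z,s+z\}$ and a translate of $\gamma Y$.

We choose $m=\lceil p/1600\rceil$ such pairs one after another. We require the sets $O$ to be disjoint, and the diagonal differences $\pm(w+s)$, $\pm(w+3s)$ of each new set $Y$ to differ from those of the earlier ones. Each earlier choice excludes at most $4\cdot8p+2\cdot4p=40p$ pairs. Since $40mp+O(p)<p^2/20$, the choice can be completed.

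Take plain rectangles for the other $n-4m\ge2$ generators in $S$, and one link for each common generator. The number of spokes needed is
$$
4n+2c-8m\le p-1-8m<0.995p ,
$$
and each nonzero difference again occurs in boundedly many sets. Lemmas~\ref{lem:pack} and~\ref{lem:merge} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be a connected vertex-transitive graph of order $2p$, where $p$ is large. Write $X=B(R,\alpha R,T)$ as in Section~\ref{sec:strategy}. If $|T|=1$ then $X$ has a Hamilton decomposition by Proposition~\ref{pro:one}. Let $|T|\ge2$. Then Proposition~\ref{pro:many} applies if $n\ge2$, Proposition~\ref{pro:single} applies if $(n,c)=(1,0)$, and Proposition~\ref{pro:few} applies otherwise. None of the lower bounds on $p$ used in these results depends on $X$.
\end{proof}

\begin{remark}
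\label{rem:explicit}
Suppose that $\alpha$ has order $4$, as it does whenever $n\ge1$ and $p\equiv5\pmod 8$. Then $p>2644$ is large enough. Indeed, $j^2+\nm{j\gamma}^2$ is a positive multiple of $p$, which gives (\ref{eq:gamma}) because $12^2+50^2=2644$. Condition (\ref{eq:kappa}) holds because $\kappa=\gamma$. This covers Sections~\ref{sec:rect} and~\ref{sec:many}.

In Cases 2 and 3 of Proposition~\ref{pro:one} the spokes can then be chosen explicitly. The sets $Y_s=\{(\pm s\pm\gamma s)/2\}$ belonging to distinct cosets $s\langle\gamma\rangle$ are disjoint. For $s\in S$, use the plain rectangle on $Y_s$. The common generators come in pairs $g,\gamma g$. For each such pair, split $Y_g$ into two $g$-links and apply Lemma~\ref{lem:borrow}(ii) with $w=w'=\gamma g$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{A79} B. Alspach, Hamiltonian cycles in vertex-transitive graphs of order $2p$, {\em Congr. Numer.} {\bf 23} (1979), 131--139.

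\bibitem{A80} B. Alspach, Hamiltonian partitions of vertex-transitive graphs of order $2p$, {\em Congr. Numer.} {\bf 28} (1980), 217--221.

\bibitem{A83} B. Alspach, The classification of hamiltonian generalized Petersen graphs, {\em J. Combin. Theory Ser. B} {\bf 34} (1983), 293--312.

\bibitem{ABK14} B. Alspach, D. Bryant and D. L. Kreher, Vertex-transitive graphs of prime-squared order are Hamilton-decomposable, {\em J. Combin. Des.} {\bf 22} (2014), 12--25.

\bibitem{AP82} B. Alspach and T. D. Parsons, A construction for vertex-transitive graphs, {\em Canad. J. Math.} {\bf 34} (1982), 307--318.

\bibitem{BFM89} J.-C. Bermond, O. Favaron and M. Mah\'eo, Hamiltonian decomposition of Cayley graphs of degree $4$, {\em J. Combin. Theory Ser. B} {\bf 46} (1989), 142--153.

\bibitem{BD15} D. Bryant and M. Dean, Vertex-transitive graphs that have no Hamilton decomposition, {\em J. Combin. Theory Ser. B} {\bf 114} (2015), 237--246.

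\bibitem{IK04} H. Iwaniec and E. Kowalski, {\em Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{K96} J. Kahn, Asymptotically good list-colorings, {\em J. Combin. Theory Ser. A} {\bf 73} (1996), 1--59.

\bibitem{K68} A. Kotzig, Eulerian lines in finite $4$-valent graphs and their transformations, in: {\em Theory of Graphs (Tihany, 1966)}, Academic Press, New York, 1968, 219--230.

\bibitem{LS85} M. W. Liebeck and J. Saxl, Primitive permutation groups containing an element of large prime order, {\em J. London Math. Soc.} (2) {\bf 31} (1985), 237--249.

\bibitem{M81} D. Maru\v si\v c, On vertex symmetric digraphs, {\em Discrete Math.} {\bf 36} (1981), 69--81.

\bibitem{PM09} E. Preissmann and M. Mischler, Seating couples around the King's table and a new characterization of prime numbers, {\em Amer. Math. Monthly} {\bf 116} (2009), 268--272.

\bibitem{Z18} H. Zhou, L. Xu, Y. Cui, Q. Ding, Y. Luo, X. Gao and D. Yang, Hamiltonian decomposition of the Cayley graph on the dihedral group $D_{2p}$ where $p$ is a prime, arXiv:1810.07866.

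\end{thebibliography}

\end{document}
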